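\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\Cz}{{\mathcal C}_0}
\newcommand{\LUC}{\mathcal{LUC}}
\newcommand{\M}{{\mathrm M}}
\newcommand{\N}{{\mathrm N}}

\begin{document}
\title{Connes-amenability and invariant measures: \\ a short proof of Runde's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of V.\ Runde's theorem that amenability of a locally compact group $G$ is equivalent to Connes-amenability of its measure algebra $M(G)$.
\end{abstract}

\section*{Introduction}

By a theorem of B.\ E.\ Johnson (\cite{Joh1}), amenability of a locally compact group $G$ is the same as amenability of the Banach algebra $L^1(G)$. The measure algebra behaves differently: H.\ G.\ Dales, F.\ Ghahramani, and A.\ Ya.\ Helemski\u{\i} showed that $M(G)$ is never amenable for non-discrete $G$ (\cite{DGH}). The remedy is to admit only those modules and derivations that respect the $w^\ast$-topology. The resulting notion, Connes-amenability, comes from von Neumann algebra theory (\cite{JKR}) and was developed for general dual Banach algebras in \cite{Run1}. In \cite[Theorem 5.3]{Run3}, V.\ Runde proved that $M(G)$ has this property precisely when $G$ is amenable.

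The difficulty lies in passing from $M(G)$ to $G$, because one needs a bimodule that is normal and yet large enough to detect amenability. Runde takes the dual of a space $\mathcal{LUCSC}_0(G \times G^{\mathrm{op}})$, which is defined through a semigroup compactification of $G \times G^{\mathrm{op}}$. His proof that this is a normal bimodule draws on Grothendieck's criterion for weak compactness, the measurability of separately continuous functions, left introverted spaces, and a continuity theorem of Lau and Wong for Arens type products. A passage to a multiplier algebra then yields an invariant mean. The result is quoted in the sequel \cite{Run4}, and the same bimodule is used again in \cite{ES}. Y.\ Choi, E.\ Samei, and R.\ Stokke adapt the technique to obtain the amenability of $L^1(G)$ from the formally stronger hypothesis that $\mathcal{WAP}(G)^\ast$ is Connes-amenable (\cite[Theorems 6.12 and 7.13]{CSS}).

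In this note, we use the bimodule $M(G \times K)$ instead, where $K$ is a compact $G$-space and $G$ acts on $G \times K$ from both sides by
\[
  g\,(s,x)\,h = (gsh, gx).
\]
The first coordinate makes the bimodule normal, as one sees by looking at supports. The second coordinate detects amenability: the marginal on $K$ of a central measure is invariant. None of the tools listed above is needed, and $G$ is an arbitrary locally compact group throughout. The argument consists of Lemma \ref{normal} and Proposition \ref{invariant}.

Several ingredients are borrowed. Correcting a point mass to a central element by means of a derivation is Johnson's construction of a virtual diagonal (\cite{Joh2}). This step and the use of total variation are both in \cite{Run3}, and the easy implication is deduced as it is there. The closest relative of our bimodule known to us occurs in \cite[Section 8]{CSS}; see the remark at the end of Section \ref{modsec}. The simplification comes from the choice of $M(G \times K)$.

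\section{Connes-amenability and compact $G$-spaces} \label{prelim}

We begin by fixing terminology; everything in this section is standard.

Let $\A$ be a Banach algebra. A {\it dual\/} Banach $\A$-bimodule is the dual space $E$ of a Banach $\A$-bimodule $E_\ast$, with the actions
\[
  \langle \xi, a \cdot \phi \rangle := \langle \xi \cdot a, \phi \rangle
  \quad\text{and}\quad
  \langle \xi, \phi \cdot a \rangle := \langle a \cdot \xi, \phi \rangle
  \qquad (a \in \A, \, \xi \in E_\ast, \, \phi \in E).
\]
A {\it derivation\/} is a bounded linear map $D \colon \A \to E$ with $D(ab) = a \cdot Db + (Da) \cdot b$ for all $a,b \in \A$. It is {\it inner\/} if it has the form $a \mapsto a \cdot \phi - \phi \cdot a$ for some $\phi \in E$. If $\A$ is a dual bimodule over itself, as is the case for $M(G) = \Cz(G)^\ast$, it is called a {\it dual Banach algebra}.

\begin{definition}
Let $\A$ be a dual Banach algebra.
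\begin{enumerate}
\item[(a)] A dual Banach $\A$-bimodule $E$ is {\it normal\/} if $a \mapsto a \cdot \phi$ and $a \mapsto \phi \cdot a$ are $w^\ast$-continuous maps from $\A$ to $E$ for each $\phi \in E$.
\item[(b)] $\A$ is {\it Connes-amenable\/} if all $w^\ast$-continuous derivations from $\A$ into normal, dual Banach $\A$-bimodules are inner.
\end{enumerate}
\end{definition}

Let $G$ be a locally compact group with identity $e$. For a function $v$ on $G$, put $(L_g v)(s) := v(gs)$. The bounded, continuous functions $v$ for which $g \mapsto L_g v$ is norm continuous form a unital, commutative $C^\ast$-algebra $\LUC(G)$. The group $G$ is amenable if and only if there is a {\it left invariant mean\/} on $\LUC(G)$, i.e.\ a state that is invariant under all $L_g$ (\cite[Theorem 1.1.9]{Run2}).

A {\it compact $G$-space\/} is a non-empty, compact Hausdorff space $K$ with a jointly continuous left action of $G$. The example we need is the character space $G_{\LUC}$ of $\LUC(G)$, with
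\[
  \langle v, gx \rangle := \langle L_g v, x \rangle \qquad (v \in \LUC(G), \, g \in G, \, x \in G_{\LUC}).
\]
This action is jointly continuous because $g \mapsto L_g v$ is norm continuous and characters have norm one. Integrating Gelfand transforms against a $G$-invariant probability measure on $G_{\LUC}$ gives a left invariant mean on $\LUC(G)$. Hence $G$ is amenable as soon as such a measure exists.

\section{A normal, dual bimodule of measures} \label{modsec}

Let $G$ be a locally compact group, and let $K$ be a compact $G$-space. For $f \in \Cz(G \times K)$ and $g \in G$, define
\[
  (L_g f)(s,x) := f(gs,gx) \quad\text{and}\quad (R_g f)(s,x) := f(sg,x) \qquad (s \in G, \, x \in K).
\]
These operators are isometries of $\Cz(G \times K)$, and they satisfy
\begin{equation} \label{rel}
  L_{gh} = L_h L_g, \qquad R_{gh} = R_g R_h, \qquad L_g R_h = R_h L_g \qquad (g,h \in G).
\end{equation}
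The maps $g \mapsto L_g f$ and $g \mapsto R_g f$ are norm continuous. Indeed, it is enough to consider $f$ with compact support. As $g$ runs through a compact neighborhood of a given point, the translates of $f$ are then supported in one compact set, and they are jointly continuous in $(g,s,x)$.

We may therefore form the $\Cz(G \times K)$-valued Bochner integrals
\[
  f \cdot \mu := \int_G L_g f \, d\mu(g) \quad\text{and}\quad \mu \cdot f := \int_G R_g f \, d\mu(g) \qquad (\mu \in M(G)).
\]
By (\ref{rel}), they make $\Cz(G \times K)$ a Banach $M(G)$-bimodule. Its dual, the space $M(G \times K)$ of regular, complex Borel measures on $G \times K$, is thus a dual Banach $M(G)$-bimodule, with
\begin{equation} \label{act}
  \langle f, \mu \cdot m \rangle = \int_G \langle L_g f, m \rangle \, d\mu(g)
  \quad\text{and}\quad
  \langle f, m \cdot \mu \rangle = \int_G \langle R_g f, m \rangle \, d\mu(g)
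\end{equation}
for $m \in M(G \times K)$.

\begin{lemma} \label{normal}
Let $G$ be a locally compact group, and let $K$ be a compact $G$-space. Then the dual Banach $M(G)$-bimodule $M(G \times K)$ is normal.
\end{lemma}

\begin{proof}
Let $f \in \Cz(G \times K)$ and $m \in M(G \times K)$. In view of (\ref{act}), we have to show that the continuous functions
\[
  g \mapsto \langle L_g f, m \rangle \quad\text{and}\quad g \mapsto \langle R_g f, m \rangle
\]
vanish at infinity. They depend bilinearly on $(f,m)$ and are bounded by $\| f \|_\infty \| m \|$. By norm density, we may thus suppose that $f$ and $m$ are both supported in $C \times K$ for some compact $C \subset G$. Then the first function vanishes off the compact set $CC^{-1}$, and the second one off the compact set $C^{-1}C$.
\end{proof}

\begin{remark}
For $K = G_{\LUC}$, composition with $(g,h) \mapsto (gh,g)$ identifies $\Cz(G \times K)$ with the closed linear span of the functions $(g,h) \mapsto u(gh)v(g)$ on $G \times G$, where $u \in \Cz(G)$ and $v \in \LUC(G)$. The idea of multiplying by the functions $u(gh)$ appears in \cite[Definition 8.1]{CSS}, where the closed ideal that they generate in the essential part of $L^\infty(G \times G)$ is introduced. We shall not use this identification.
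\end{remark}

\section{Connes-amenable measure algebras}

\begin{proposition} \label{invariant}
Let $G$ be a locally compact group with Connes-amenable measure algebra. Then every compact $G$-space $K$ carries a $G$-invariant Borel probability measure.
\end{proposition}

\begin{proof}
Let $F$ consist of the functions $(s,x) \mapsto u(s)$ with $u \in \Cz(G)$. Since $K$ is compact, $F$ is a closed subspace of $\Cz(G \times K)$. It is invariant under all $L_g$ and $R_g$, so it is a sub-bimodule. By Lemma \ref{normal}, its annihilator
\[
  E := F^\perp \cong (\Cz(G \times K)/F)^\ast
\]
in $M(G \times K)$ is a normal, dual Banach $M(G)$-bimodule. The measures in $E$ are those whose marginal on $G$ is zero; in particular, they have total mass zero.

Fix $x_0 \in K$, and consider the derivation
\[
  D \colon M(G) \to M(G \times K), \quad \mu \mapsto \mu \cdot \delta_{(e,x_0)} - \delta_{(e,x_0)} \cdot \mu,
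\]
which is $w^\ast$-continuous by Lemma \ref{normal}. By (\ref{act}),
\[
  \langle f, D\mu \rangle = \int_G \bigl( f(g,gx_0) - f(g,x_0) \bigr) \, d\mu(g).
\]
This is zero for $f \in F$, so $D$ maps into $E$. Connes-amenability now provides $\N \in E$ with $D\mu = \mu \cdot \N - \N \cdot \mu$ for all $\mu \in M(G)$. Consequently, $\M := \delta_{(e,x_0)} - \N$ satisfies
\[
  \M(G \times K) = 1 \qquad\text{and}\qquad \delta_g \cdot \M = \M \cdot \delta_g \quad (g \in G).
\]
By (\ref{act}) again, $\delta_g \cdot \M$ and $\M \cdot \delta_g$ are the images of $\M$ under the homeomorphisms $(s,x) \mapsto (gs,gx)$ and $(s,x) \mapsto (sg,x)$, respectively. Evaluating both at $G \times B$, for a Borel set $B \subset K$, we get
\[
  \M(G \times g^{-1}B) = \M(G \times B) \qquad (g \in G).
\]
Thus $\nu(B) := \M(G \times B)$ defines a $G$-invariant, complex Borel measure on $K$ with $\nu(K) = 1$. Its total variation $|\nu|$ is then $G$-invariant and non-zero, and $|\nu| / \| \nu \|$ is the required probability measure.
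\end{proof}

\begin{theorem}[Runde] \label{main}
Let $G$ be any locally compact group. Then these two assertions are equivalent:
\begin{enumerate}
\item[\rm (i)] $G$ is amenable.
\item[\rm (ii)] $M(G)$ is Connes-amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): Let $D$ be a $w^\ast$-continuous derivation from $M(G)$ into a normal, dual Banach $M(G)$-bimodule $E$. Johnson's theorem (\cite[Theorem 2.5]{Joh1}) states that, for amenable $G$, every derivation from $L^1(G)$ into a dual Banach $L^1(G)$-bimodule is inner. So there is $\phi \in E$ with $D\mu = \mu \cdot \phi - \phi \cdot \mu$ for $\mu \in L^1(G)$. Both sides are $w^\ast$-continuous in $\mu$, and $L^1(G)$ is $w^\ast$-dense in $M(G)$, so the identity holds for all $\mu \in M(G)$.

(ii) $\Longrightarrow$ (i): Apply Proposition \ref{invariant} to $K = G_{\LUC}$. As noted in Section \ref{prelim}, the resulting measure gives a left invariant mean on $\LUC(G)$.
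\end{proof}

\begin{remark}
A reader who prefers not to quote Johnson's theorem can run its averaging argument directly on $M(G)$. Let $D$ and $E$ be as in the proof of (i) $\Longrightarrow$ (ii), and write $g$ for $\delta_g$.

The $\xi \in E_\ast$ for which $g \mapsto g \cdot \xi$ is norm continuous form a norm closed, hence weakly closed, subspace. For any $\xi \in E_\ast$, this subspace contains $L^1(G) \cdot \xi$. By normality it then contains $e \cdot \xi$, and therefore $\xi$, because $g \cdot \xi = g \cdot (e \cdot \xi)$. In the same way, $g \mapsto \xi \cdot g$ is norm continuous for every $\xi \in E_\ast$.

Put $c(g) := (Dg) \cdot g^{-1}$, so that $c(hg) = h \cdot c(g) \cdot h^{-1} + c(h)$. For $\xi \in E_\ast$, the function $c_\xi(g) := \langle \xi, c(g) \rangle = \langle g^{-1} \cdot \xi, Dg \rangle$ is continuous, is bounded by a fixed multiple of $\| \xi \|$, and satisfies
\[
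  L_h c_\xi = c_{h^{-1} \cdot \xi \cdot h} + c_\xi(h) 1 \qquad (h \in G).
\]
Hence $c_\xi \in \LUC(G)$. Given a left invariant mean $\lambda$ on $\LUC(G)$, define $z \in E$ by $\langle \xi, z \rangle := \langle c_\xi, \lambda \rangle$. Applying $\lambda$ to the last display gives $z = h \cdot z \cdot h^{-1} + (Dh) \cdot h^{-1}$. It follows that $z \cdot e = z$ and $(Dh) \cdot e = z \cdot h - h \cdot z$. Let $w := e \cdot De$. Since $w = De - (De) \cdot e$, we have $w \cdot h = 0$, and so
\[
  Dh = h \cdot De + (Dh) \cdot e = h \cdot (w - z) - (w - z) \cdot h \qquad (h \in G).
\]
The point masses span a $w^\ast$-dense subspace of $M(G)$, so $D$ is inner.
\end{remark}

\end{document}
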